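\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A pointwise proof of a Stein-Weiss inequality]{A pointwise proof of the Stein-Weiss inequality with the fractional Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the inequality of Chen, Liu, Lu and Tao (see Theorem 1.1):
\begin{equation*}
\int_{\mathbb{R}^n_{+}}\int_{\partial\mathbb{R}^n_{+}}\frac{f(\xi)P(x,\xi,\gamma)g(x)}{|\xi|^{\alpha}|x|^{\beta}}\,d\xi\, dx\leq C\|f\|_{L^p(\partial \mathbb{R}^{n}_{+})}\|g\|_{L^{q'}(\mathbb{R}^n_{+})},
\end{equation*}
where $P(x,\xi,\gamma)=x_n|x-\xi|^{-(n+2-\gamma)}$. The integrand is bounded pointwise by three terms, which are then integrated by Tonelli's theorem and polar coordinates. No Hardy inequality, Hardy-Littlewood-Sobolev inequality, maximal function or interpolation is used. The argument covers the whole original range of indices, in fact all $1<p<q<\infty$, and gives an explicit constant.
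\end{abstract}

\maketitle
{\small {\bf Keywords:} Stein-Weiss inequality; Fractional Poisson kernel; Upper half space; Pointwise estimate.}

\section{Introduction}

Weighted estimates for potential operators are usually derived from other integral inequalities, each of which needs a proof of its own. This note concerns a case where an inequality between numbers is enough. We begin with the model on the whole space. Throughout, a prime on an exponent denotes its conjugate.
\medskip

Stein and Weiss \cite{SW} proved that
\begin{equation}\label{SW}
\int_{\mathbb{R}^n}\int_{\mathbb{R}^n}\frac{f(\xi)g(x)}{|\xi|^{\alpha}|x-\xi|^{\lambda}|x|^{\beta}}\,d\xi\,dx\leq C\|f\|_{L^{p}(\mathbb{R}^n)}\|g\|_{L^{q'}(\mathbb{R}^n)}
\end{equation}
when $1<p\le q<\infty$, $0<\lambda<n$ and
$$\alpha<\frac{n}{p'},\quad \beta<\frac nq,\quad \alpha+\beta\ge0,\quad \frac1p+\frac1{q'}+\frac{\alpha+\beta+\lambda}{n}=2.$$
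Han, Lu and Zhu \cite{HLZ} later deduced \eqref{SW} from the two-weight theory of Sawyer and Wheeden, and Shi, Wu and Yan \cite{SWY} deduced it from product and convolution theorems in Lorentz spaces. For a recent multilinear extension, see Zhou, Yang and Wang \cite{ZYW}.
\medskip

For $\alpha=\beta=0$, \eqref{SW} is the Hardy-Littlewood-Sobolev (HLS) inequality. Two short proofs of it are well known. Hedberg's \cite{Hedberg} uses the maximal theorem and cuts the kernel at a radius that depends on the function. The proof of Lieb and Loss \cite[Theorem 4.3]{LiebLoss} expands $f$, $g$ and the kernel by the layer cake formula, discards one of the three resulting characteristic functions, and then estimates a triple integral over the levels.
\medskip

On the half space $\mathbb{R}^n_+=\{x=(x',x_n)\in\mathbb{R}^{n-1}\times\mathbb{R}:x_n>0\}$, the analogue of \eqref{SW} with $\xi\in\partial\mathbb{R}^n_+$ is due to Dou \cite{Dou}. Ng\^o, Nguyen and Nguyen \cite{NNN} found a short approach to inequalities of this type, which transfers them to an inequality on the boundary (see also the account in \cite{Ngo}). For the fractional Poisson kernel
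$$P(x,\xi,\gamma)=\frac{x_n}{|x-\xi|^{n+2-\gamma}},\qquad |x-\xi|^2=|x'-\xi|^2+x_n^2,$$
the unweighted inequality was obtained by Hang, Wang and Yan \cite{HWY} for $\gamma=2$ and by Chen, Lu and Tao \cite{CLT} for $2\le\gamma<n$.
\medskip

The doubly weighted inequality for this kernel is the main theorem of Chen, Liu, Lu and Tao \cite[Theorem 1.1]{CLLT}. They divide the domain into three regions according to the size of $|\xi|/|x|$. Two regions are treated by the characterization of two-weight Hardy inequalities, and the third by the unweighted inequality of \cite{CLT}. Li, Shen, Squassina and Yang \cite{LSSY} follow the same scheme for other powers of $x_n$.
\medskip

It is natural to ask whether these auxiliary inequalities are needed. We show that they are not, by proving the following statement directly.

\begin{theorem}\label{theorem1}
Let $n\ge2$ and $1<p<q<\infty$. Suppose that the real numbers $\alpha,\beta,\gamma$ satisfy $\alpha<\frac{n-1}{p'}$, $\beta<\frac nq+1$, $\alpha+\beta\ge0$ and
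\begin{equation}\label{balance}
\frac{n-1}{n}\frac{1}{p}+\frac{1}{q'}+\frac{\alpha+\beta+2-\gamma}{n}=1.
\end{equation}
Then for all $f\in L^p(\partial\mathbb{R}^n_+)$ and $g\in L^{q'}(\mathbb{R}^n_+)$,
\begin{equation}\label{main}
\int_{\mathbb{R}^n_{+}}\int_{\partial\mathbb{R}^n_{+}}\frac{|f(\xi)|P(x,\xi,\gamma)|g(x)|}{|\xi|^{\alpha}|x|^{\beta}}\,d\xi\, dx\leq C\|f\|_{L^p(\partial \mathbb{R}^{n}_{+})}\|g\|_{L^{q'}(\mathbb{R}^n_{+})}.
\end{equation}
One may take $C=2^{|\alpha|}\big(1+\frac2\varepsilon|\mathbb{S}^{n-1}|+\frac4\varepsilon|\mathbb{S}^{n-2}|\big)$, where
\begin{equation}\label{eps}
\varepsilon=\min\Big\{\frac{n-1}{p'}-\alpha,\ \ \frac nq+1-\beta,\ \ \frac1{p'},\ \ \frac1q,\ \ \frac1p-\frac1q\Big\}\in(0,1).
\end{equation}
\end{theorem}

\begin{remark}
In place of $p<q$, \cite[Theorem 1.1]{CLLT} assumes $\frac{n-1}{n}\frac1p+\frac1{q'}\ge1$, that is, $q\ge\frac{np}{n-1}>p$. It also assumes $n\ge3$ and $2\le\gamma<n$. Its other hypotheses are those above, so Theorem \ref{theorem1} contains it in full, including the case $\alpha+\beta=0$ and weights of either sign. The further results of \cite{CLLT}, on extremals and integral systems, are not treated here.
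\end{remark}

The idea is easiest to see for the HLS inequality. Let $f,g>0$, $r=|x-\xi|$ and $\omega(t)=\min\{t,1/t\}^{\varepsilon}$ with $\varepsilon>0$ small. Comparing $f(\xi)^pr^n$ and $g(x)^{q'}r^n$ with $1$, as in Lemma \ref{lemma} below, gives
$$\frac{fg}{r^{\lambda}}\le f^pg^{q'}+f^p\,\frac{\omega(f^pr^n)}{r^n}+g^{q'}\,\frac{\omega(g^{q'}r^n)}{r^n}.$$
The measure $dr/r$ is dilation invariant. Hence the integral of $\omega(f^pr^n)r^{-n}$ in $x$ is a finite constant that does not depend on the value $f(\xi)$, and likewise for the last term. The right side therefore integrates to a constant when $f$ and $g$ have norm one. To include the weights, we replace $r$ by two lengths: the distance from $\xi$ to $\{0,x\}$ and the distance from $x$ to $\{0,\xi\}$.
\medskip

The closest earlier argument known to us is that of Lieb and Loss. The three cases in Lemma \ref{lemma} are a pointwise counterpart of their three ways of discarding a factor. The three terms also correspond to the three factors in the usual proof of Young's convolution inequality \cite[Theorem 4.2]{LiebLoss}, and a scale chosen by the function appears in \cite{Hedberg}. Our treatment of the weights rests on the same fact as the customary splitting into regions, namely that the two longest sides of a triangle are comparable. What we add is the reduction of the whole weighted inequality to the single pointwise bound \eqref{pointwise}.
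\medskip

Section 2 contains the complete proof. None of the results quoted above is used in it.

\section{The proof of Theorem \ref{theorem1}}

Put $d=n-1$ and identify $\partial\mathbb{R}^n_+$ with $\mathbb{R}^d$. With $\varepsilon$ as in \eqref{eps}, let
$$\omega(t)=\min\{t,1/t\}^{\varepsilon}=e^{-\varepsilon|\log t|},\qquad t>0.$$
Then $\omega(t)=\omega(1/t)\le1$. For $s,t,c>0$ and an integer $m\ge1$, the inequality $|\log(s^{1/m}t)|\le|\log s|+|\log t|$ gives
\begin{equation}\label{product}
\omega(s)\,\omega(t)\le\omega(s^{1/m}t),
\end{equation}
and polar coordinates give
\begin{equation}\label{polar}
\int_{\mathbb{R}^m}\frac{\omega(c|z|)}{|z|^m}\,dz=|\mathbb{S}^{m-1}|\int_0^\infty\omega(t)\,\frac{dt}{t}=\frac2\varepsilon|\mathbb{S}^{m-1}|.
\end{equation}

\begin{lemma}\label{lemma}
For all numbers $F,G>0$,
$$F^{1/p}G^{1/q'}\le FG+F\omega(F)+G\omega(G).$$
\end{lemma}

\begin{proof}
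By \eqref{eps}, each of $\frac1p$ and $\frac1{q'}$ is at most $1-\varepsilon$, and their sum is at least $1+\varepsilon$. Let $M=\max\{F,G\}$. The left side is at most $FG$ if both numbers are $\ge1$, at most $M^{1-\varepsilon}=M\omega(M)$ if exactly one is, and at most $M^{1+\varepsilon}=M\omega(M)$ if neither is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
We may take $f,g\ge0$, finite valued and of norm one. Only points with $\xi\ne0$, $f(\xi)>0$ and $g(x)>0$ need to be considered. For such points, write $K=|\xi|^{-\alpha}P(x,\xi,\gamma)|x|^{-\beta}$ and
$$r=|x-\xi|,\qquad u=\min\{|\xi|,r\},\qquad v=\min\{|x|,r\}.$$

First, we bound the kernel. The numbers
$$A=\frac{|\xi|}{u}=\max\Big\{1,\frac{|\xi|}{r}\Big\},\qquad B=\frac{|x|}{v}=\max\Big\{1,\frac{|x|}{r}\Big\}$$
are at least $1$, and by the triangle inequality they differ by at most $1$. Thus $\frac12\le B/A\le2$, and $\alpha+\beta\ge0$ gives
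$$A^{-\alpha}B^{-\beta}=(B/A)^{\alpha}B^{-(\alpha+\beta)}\le2^{|\alpha|}.$$
Set $a=\frac d{p'}-\alpha$ and $b=\frac nq+1-\beta$. Condition \eqref{balance} says that $a+b=n+2-\gamma$. Since $x_n\le v$,
$$K\le2^{|\alpha|}\,\frac{u^{-\alpha}v^{1-\beta}}{r^{a+b}}=2^{|\alpha|}\,u^{-d/p'}v^{-n/q}\Big(\frac ur\Big)^a\Big(\frac vr\Big)^b.$$
As $u,v\le r$ and $a,b\ge\varepsilon$, we have $(u/r)^a(v/r)^b\le(uv/r^2)^\varepsilon\le\omega(u/v)$. Hence
\begin{equation}\label{kernel}
K\le2^{|\alpha|}\,u^{-d/p'}v^{-n/q}\,\omega(u/v).
\end{equation}

Next, we bound the integrand. Abbreviate $f=f(\xi)$, $g=g(x)$, and take $F=f^pu^d$, $G=g^{q'}v^n$. By \eqref{kernel} and Lemma \ref{lemma},
$$2^{-|\alpha|}Kfg\le\frac{F^{1/p}G^{1/q'}}{u^dv^n}\,\omega(u/v)\le\Big(f^pg^{q'}+f^p\,\frac{\omega(F)}{v^n}+g^{q'}\,\frac{\omega(G)}{u^d}\Big)\omega(u/v).$$
From \eqref{product} we get $\omega(F)\omega(v/u)\le\omega(f^{p/d}v)$ and $\omega(G)\omega(u/v)\le\omega(g^{q'/n}u)$. Since $\omega(u/v)=\omega(v/u)\le1$, it follows that
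\begin{equation}\label{pointwise}
2^{-|\alpha|}Kfg\le f^pg^{q'}+f^p\,\frac{\omega(f^{p/d}\,v)}{v^n}+g^{q'}\,\frac{\omega(g^{q'/n}\,u)}{u^d}.
\end{equation}

Finally, we integrate. Let $c>0$ and fix $\xi$. At each $x$, the length $v$ equals $|x|$ or $|x-\xi|$. Both $0$ and $\xi$ lie on $\partial\mathbb{R}^n_+$, so \eqref{polar} yields
\begin{equation}\label{intx}
\int_{\mathbb{R}^n_+}\frac{\omega(cv)}{v^n}\,dx\le\int_{\mathbb{R}^n_+}\Big(\frac{\omega(c|x|)}{|x|^n}+\frac{\omega(c|x-\xi|)}{|x-\xi|^n}\Big)dx=\frac2\varepsilon|\mathbb{S}^{n-1}|.
\end{equation}
Now fix $x$. At each $\xi$, either $u=|\xi|$ or $u=r\ge|x'-\xi|$. The function $t\mapsto\omega(ct)t^{-d}$ decreases because $\varepsilon<d$, so
\begin{equation}\label{intxi}
\int_{\mathbb{R}^d}\frac{\omega(cu)}{u^d}\,d\xi\le\int_{\mathbb{R}^d}\Big(\frac{\omega(c|\xi|)}{|\xi|^d}+\frac{\omega(c|x'-\xi|)}{|x'-\xi|^d}\Big)d\xi=\frac4\varepsilon|\mathbb{S}^{n-2}|.
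\end{equation}
The first term on the right of \eqref{pointwise} has double integral $1$. By Tonelli's theorem, we may integrate the second term in $x$ first, using \eqref{intx} with $c=f(\xi)^{p/d}$, and the third in $\xi$ first, using \eqref{intxi} with $c=g(x)^{q'/n}$. We obtain
$$2^{-|\alpha|}\int_{\mathbb{R}^n_+}\int_{\partial\mathbb{R}^n_+}Kfg\,d\xi\,dx\le1+\frac2\varepsilon|\mathbb{S}^{n-1}|+\frac4\varepsilon|\mathbb{S}^{n-2}|,$$
which is \eqref{main}.
\end{proof}

\end{document}
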